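\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{introtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\bK}{\mathbf{K}}
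\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Gal}{\mathsf{Gal}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\WK}{\mathsf{WK}}
\newcommand{\Lone}{L_{K(1)}}

\title[Complex multiplication in families]{Complex multiplication in families and the Galois action on hermitian $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\caO$ be the ring of integers of a CM field or of a totally real field, and let $p$ be an odd prime. The hermitian $K$-theory of $\caO$ is the group completion of a union of Shimura varieties, so that $\Aut(\C)$ acts on its $p$-completion. Feng, Galatius and Venkatesh computed this action on homotopy groups for $\caO=\Z$. We determine it for every $\caO$, and on the spectrum itself: up to homotopy, each automorphism acts by a triangular matrix whose off-diagonal entry is a map of spectra built from Tate's half-transfer. This gives the Galois action on the stable homology of the unitary and symplectic groups over $\caO$ in all degrees.

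The computation amounts to a main theorem of complex multiplication for families. For every polarized abelian scheme with $\caO$-action, we express the effect of Galois conjugation on the $K(1)$-local $K$-theory class of its Betti homology in terms of its Hodge bundle. Finally, we identify the field cut out by the action and characterize the homotopy groups by a universal property.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The main theorem of complex multiplication describes what an automorphism of $\C$ does to a transcendental invariant. If an abelian variety $A$ has complex multiplication by a ring of integers $\caO$, the lattice $H_1(A,\Z)$ is an invertible $\caO$-module, and conjugating the equations of $A$ changes its ideal class. Shimura and Taniyama computed this change for automorphisms that fix the reflex field, and Tate did so for all automorphisms; see \cite{Milne}. The answer depends only on the CM type and is given by class field theory.

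An ideal class is an element of $K_0(\caO)$. When $A$ moves in a family, the lattices form a local system, which has invariants in all the groups $K_n(\caO)$. One can ask how these behave under conjugation. For the universal families this is a question about Galois actions on the torsion in the homology of Shimura varieties, and its natural home is hermitian $K$-theory.

\subsection{Galois symmetries of stable homology}

The group $\Aut(\C)$ acts on the $p$-adic homology of $\mathrm{Sp}_{2g}(\Z)$, because the moduli stack of principally polarized abelian varieties is defined over $\Q$. Feng--Galatius--Venkatesh \cite[Section 1.1]{FGV} ask for this action on the stable homology. They pass from homology to the symplectic $K$-groups of $\Z$, and prove that for odd $p$ these are universal extensions of Tate twists by trivial modules.

This leaves two things open. A self-map of a spectrum is not determined by its effect on homotopy groups, so the action on homology does not follow in general. Moreover, the same question arises for the other stable families of moduli of abelian varieties, first of all for unitary Shimura varieties. The proof in \cite{FGV} shows that classes coming from CM points generate the homotopy groups, and it uses that the cyclotomic fields $\Q(\mu_{p^n})$ have a single prime above $p$. In this work we settle both questions at odd primes.

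\subsection{The main theorem of complex multiplication in families}

Let $E$ be a CM field or a totally real field, with ring of integers $\caO$, and let $p$ be an odd prime. We consider the spectra
$$\bK=\Lone K(\caO),\qquad \bH=\prod_{\tau\colon E\to\C}\KU,$$
where $\KU$ is $p$-complete complex $K$-theory. The homotopy groups of $\bK$ in degrees $n\geq2$ are the groups $K_n(\caO)\otimes\Z_p$. An abelian scheme $A\to S$ with $\caO$-action over a complex variety has a \emph{Betti class} $[H_1(A)]\in\bK^0(S)$ and a \emph{Hodge class} $[\Lie(A)]\in\bH^0(S)$. For each $\sigma\in\Aut(\C)$ we construct from class field theory a \emph{reciprocity map}
$$\kappa(\sigma)\colon\bH\to\bK.$$
These objects correspond to the classical ones as follows.

\begin{center}
\begin{tabular}{|l|l|}
\hline
CM abelian variety & Abelian scheme with $\caO$-action\\ \hline
CM type & Hodge class in $\bH^0(S)$\\ \hline
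Ideal class & Betti class in $\bK^0(S)$\\ \hline
Half-transfer & Reciprocity map $\kappa(\sigma)$\\ \hline
\end{tabular}
\end{center}

\vspace{2mm}

\begin{introtheorem}[Theorem \ref{thm:families}]
Let $A\to S$ be an abelian scheme with $\caO$-action and a compatible polarization of any degree. For every $\sigma\in\Aut(\C)$ we have
$$\sigma^*[H_1(\sigma A)]-[H_1(A)]=\kappa(\sigma)[\Lie(A)]\quad\text{in }\bK^0(S).$$
\end{introtheorem}

Here $\sigma^*\colon\bK^0(\sigma S)\to\bK^0(S)$ is the isomorphism provided by \'etale homotopy theory. No fiber of $A$ is required to have complex multiplication.

\subsection{The Galois action on hermitian $K$-theory}

Let $\GW$ be the group completion of the moduli space of principally polarized abelian varieties with $\caO$-action. This is the $K$-theory of unimodular hermitian forms over $\caO$ if $E$ is a CM field, and of symplectic forms if $E$ is totally real. Let $\bK^+$ be the summand of $\bK$ fixed by duality. The group $\Aut(\C)$ acts on $\bH$ by Adams operations and by permuting the factors, and we let $\bH^-$ be the summand on which complex conjugation acts by $-1$.

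\begin{introtheorem}[Theorem \ref{thm:main}, Corollary \ref{cor:homology}]
The Betti and Hodge classes give an equivalence $\Lone\GW\simeq\bK^+\oplus\bH^-$, under which $\sigma\in\Aut(\C)$ acts, up to homotopy, by
$$\begin{pmatrix}1&\kappa(\sigma)\\0&\sigma\end{pmatrix}.$$
The same matrix describes the action on the connected cover of $\GW^\wedge_p$, and therefore on the stable homology with $\Z/p^m$-coefficients in every degree.
\end{introtheorem}

Our results concern the homotopy class of each $\sigma$. We make no claim about the higher coherences of the action, nor about $p=2$.

\subsection{A universal characterization}

Fix an embedding $E\subset\C$. Let $H_\infty$ be the maximal abelian pro-$p$ extension of $E(\mu_{p^\infty})$ that is unramified everywhere and split above $p$, and let $H_\infty^-$ be its minus part.

\begin{introtheorem}[Corollary \ref{cor:kernel}, Theorem \ref{thm:universal}]
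An automorphism of $\C$ acts on $\Lone\GW$ by a map homotopic to the identity if and only if it fixes the Galois closure of $H_\infty^-$. For $i\geq1$, the Galois module $\pi_{2i}\GW^\wedge_p$ is obtained from the initial admissible extension of $\pi_{2i}\bH^-$ by pushout along the inclusion of the wild kernel in $(K_{2i}(\caO)\otimes\Z_p)^+$.
\end{introtheorem}

Admissibility is a ramification condition, see Definition \ref{def:admissible}. In contrast to the case of $\Z$, the extension may split although the $K$-group is non-zero; see Example \ref{ex:gauss}.

\subsection*{Relation to other work}

The closest earlier work is \cite{FGV}. From it we take the construction of the Galois action, and the idea of computing it on CM abelian varieties with an automorphism of order $p^n$. Theorem \ref{thm:universal} for $E=\Q$ is their main theorem.

What is different here is the way in which CM points determine the answer. We do not show that they generate homotopy groups. Instead, the change of the Betti class vanishes over every residue field of $\caO[1/p]$, and by Chebotarev's theorem this places it in the top step of the \'etale descent filtration. That step depends only on $\KU^0(\GW)$, which is small enough to be detected by CM points.

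The argument relies on Tate's half-transfer \cite{Milne}, Thomason's descent theorem \cite{Thomason}, the computation of $\KU^*(K(\caO))$ by Dwyer--Mitchell \cite{DM}, Zarhin's trick \cite{Zarhin}, and the splitting of hermitian $K$-theory away from $2$, which goes back to Karoubi \cite{Karoubi}.

\subsection{Outline}

\textbf{Part \ref{part:1}} constructs the objects in the statements. In \textbf{Section \ref{sec:herm}} we define hermitian $K$-theory and its Galois action, and in \textbf{Section \ref{sec:rec}} the reciprocity map.

\textbf{Part \ref{part:2}} contains the computation. \textbf{Section \ref{sec:main}} proves the first two theorems above, and \textbf{Section \ref{sec:universal}} the third. Two facts from $K(1)$-local homotopy theory are proved in \textbf{Appendix \ref{app}}.

\part{Hermitian $K$-theory and class field theory}\label{part:1}

\section{Hermitian $K$-theory and abelian varieties}\label{sec:herm}

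In this section we recall how $\Aut(\C)$ acts on $p$-complete homotopy types, and apply this to moduli of abelian varieties. We then record what is known about the resulting spectrum when the action is ignored.

\subsection{Conventions}\label{subsec:conv}

Throughout, $p$ is an odd prime and $E$ is a CM field or a totally real field. We write $a\mapsto\bar a$ for its complex conjugation, $F$ for the fixed field, and
$$d=[F:\Q],\qquad \caO=\caO_E,\qquad R=\caO[1/p],\qquad \Sigma=\Hom(E,\C).$$
Complex conjugation of $\C$ is $c$, and $\chi\colon\Aut(\C)\to\Z_p^\times$ is the cyclotomic character. For a complex embedding $\varphi$ we put $\bar\varphi=c\varphi$.

The Adams operations $\psi^u$, for $u\in\Z_p^\times$, identify $\KU^0(\KU)$ with $\Lambda=\Z_p[[\Z_p^\times]]$, and $\KU^1(\KU)=0$. By Suslin's theorem \cite{Suslin} we have $\Lone K(\C)\simeq\KU$, and $\sigma\in\Aut(\C)$ acts on this spectrum by $\psi^{\chi(\sigma)}$. We set $\bK=\Lone K(\caO)\simeq\Lone K(R)$.

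We say that a spectrum $W$ has \emph{finite type} if it is $p$-complete and its mod $p$ homotopy groups are finite. For any spectrum $Z$, the finite $p$-torsion spectra $Z_\alpha$ over $Z$ form a filtered system whose colimit is $p$-adically equivalent to $Z$. If $W$ has finite type, the groups $W^*(Z_\alpha)$ are finite in each degree, so
\begin{equation}\label{eq:profinite}
W^*(Z)=\lim_\alpha W^*(Z_\alpha).
\end{equation}
In particular $W^*(Z)$ is profinite, and $W^*$ takes filtered colimits to limits.

\subsection{Galois conjugation}

For a Deligne--Mumford stack $S$ of finite type over $\C$, let $\Sigma^\infty_+S$ be the $p$-completed suspension spectrum of the homotopy type of $S(\C)$. For $\sigma\in\Aut(\C)$ let $\sigma S$ be the base change of $S$ along $\sigma$. The projection $\sigma S\to S$ is an isomorphism of stacks, so it identifies \'etale homotopy types. By the comparison theorem \cite{AM,Friedlander} it identifies the $p$-completions of $S(\C)$ and $(\sigma S)(\C)$, and we obtain an equivalence
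$$\sigma_S\colon\Sigma^\infty_+S\to\Sigma^\infty_+\sigma S$$
that is natural in $S$. We write $\sigma^*$ for the induced map on a $p$-complete cohomology theory.

\begin{remark}\label{rmk:finite}
If $S=BG$ for a finite constant group $G$, then $\sigma S=S$ and $\sigma_S$ is the identity. By naturality, $\sigma^*$ takes any characteristic class of the conjugate $\sigma T$ of a finite local system $T$ to the same characteristic class of $T$.
\end{remark}

\subsection{The hermitian $K$-theory spectrum}

Let $A$ be an abelian scheme with an action $\iota$ of $\caO$. We let $a\in\caO$ act on $A^\vee$ by $\iota(\bar a)^\vee$, and call a polarization $A\to A^\vee$ \emph{compatible} if it is $\caO$-linear. We write $H_1(A)$ for the local system of first integral homology groups of the fibers.

Let $\caA$ be the stack over $\Q$ of abelian schemes with $\caO$-action and compatible principal polarization. It is a disjoint union of Deligne--Mumford stacks of finite type, and a commutative monoid under products.

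Let $\caP$ be the symmetric monoidal groupoid of pairs $(V,\psi)$, where $V$ is a finitely generated projective $\caO$-module and $\psi\colon V\times V\to\Z$ is a perfect alternating form with $\psi(ax,y)=\psi(x,\bar ay)$. The $\caO$-linear complex structures on $V_\R$ for which $\psi$ is a Riemann form make up a contractible space. Indeed, polar decomposition exhibits this space as a retract of the convex set of inner products for which $a$ is adjoint to $\bar a$. Therefore $H_1$ identifies the homotopy type of $\caA(\C)$ with $|\caP|$.

\begin{definition}
We let $\GW$ be the connective spectrum obtained by group completing $\caP$, and we set $\bG=\Lone\GW$.
\end{definition}

\begin{remark}\label{rmk:classical}
The inverse different of $E$ can be written as $\fd^{-1}=\eta\fa\bar\fa$, where $\eta$ is imaginary if $E$ is a CM field. For totally real $E$ this is Hecke's theorem that the different is a square in the class group. For a CM field, $\fd$ is an imaginary element times an ideal of $F$, and the norm $\Pic(\caO)\to\Pic(\caO_F)$ is surjective. Thus $(P,q)\mapsto(P\otimes\fa,\mathrm{Tr}_{E/\Q}(\eta q))$ identifies $\caP$ with the groupoid of unimodular hermitian forms over $\caO$ in the CM case, and of unimodular symplectic forms in the totally real case.
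\end{remark}

\begin{construction}
We proceed as in \cite{FGV}. The monoid $\caA$ gives a functor from finite pointed sets to stacks over $\Q$, and $\GW$ is the colimit of the spectra $\Sigma^{-k}\Sigma^\infty|\caA(S^k)(\C)|$. After $p$-completion, the equivalences $\sigma_S$ act on all the terms. We obtain an action of $\Aut(\C)$ on $\GW^\wedge_p$, and on $\bG$, for which the canonical map
$$u\colon\Sigma^\infty_+\caA_\C\to\GW^\wedge_p$$
is equivariant.
\end{construction}

\begin{notation}
Let $\bH=\prod_{\tau\in\Sigma}\KU$, with the action $(\sigma y)_{\sigma\tau}=\psi^{\chi(\sigma)}y_\tau$. The action of $c$ commutes with that of every $\sigma$ and splits $\bH$ as $\bH^+\oplus\bH^-$. The monoidal functors $A\mapsto H_1(A)$ and $A\mapsto(\Lie(A)_\tau)_\tau$, where $\Lie(A)_\tau$ is the $\tau$-eigenbundle, define the \emph{Betti map} and the \emph{Hodge map}
$$b\colon\bG\to\bK,\qquad h=(h_\tau)\colon\bG\to\bH.$$
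We write $h^-$ for the component of $h$ in $\bH^-$.
\end{notation}

The duality $V\mapsto\Hom_\Z(V,\Z)$, with $\caO$ acting through conjugation, is an involution of $K(\caO)$. After inverting $2$ we indicate its fixed summand by a superscript $+$.

\begin{proposition}\label{prop:karoubi}
There is a splitting $\GW[\frac12]\simeq K(\caO)[\frac12]^+\oplus\bL$, in which the first projection is the forgetful map and the first inclusion is half the hyperbolic map. For $n\geq0$ the group $\pi_n\bL$ is free of rank $d$ over $\Z[\frac12]$ if $E$ is a CM field and $n$ is even, or if $E$ is totally real and $n\equiv2\bmod4$. It vanishes otherwise.
\end{proposition}

\begin{proof}
This combines known results, which apply by Remark \ref{rmk:classical}. By \cite[Theorem A]{HS}, $\GW$ is the connective cover of a genuine symmetric Grothendieck--Witt spectrum. By the main theorem of \cite{CDH2}, the latter is an extension of $L$-theory by the homotopy orbits of $K$-theory, and it splits as stated after inverting $2$. For a Dedekind ring the genuine symmetric $L$-groups are the $4$-periodic symmetric ones in non-negative degrees \cite{CDH3}. After inverting $2$ these agree with the $L$-groups of $E$ \cite[Chapter 3]{Ranicki}. The odd $L$-groups of $E$ vanish, and the even ones are Witt groups, which after inverting $2$ are given by the signatures at the real places of $F$ \cite{Scharlau}.
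\end{proof}

We will remove the restriction to principal polarizations by Zarhin's trick \cite{Zarhin}.

\begin{lemma}\label{lem:zarhin}
If an abelian scheme $A$ with $\caO$-action over a complex base of finite type has a compatible polarization, then $Z(A)=A^4\times(A^\vee)^4$ has a compatible principal polarization.
\end{lemma}

\begin{proof}
Let $V=H_1(A)$, with Riemann form $\psi$ and dual lattice $V^*=H_1(A^\vee)\supset V$. Choose $m\geq1$ with $mV^*\subset V$. By the four squares theorem there is an integral $4\times4$ matrix $I$ with $I^tI=(m-1)\cdot1$. The form $\psi^{\oplus8}$ is integral on
$$V'=\{(x,y)\in(V^*)^4\oplus(V^*)^4\mid y-Ix\in V^4\}.$$
It is perfect because $[V':V^8]=[V^*:V]^4$. The $\caO$-linear map $(x,y)\mapsto(y-Ix,x)$ is induced by a quasi-isogeny and identifies $V'$ with $H_1(Z(A))$.
\end{proof}

\section{The reciprocity map}\label{sec:rec}

The goal of this section is the map $\kappa(\sigma)$. In Section \ref{subsec:descent} we describe maps into $\bK$ by \'etale cohomology. In Section \ref{subsec:tate} we recall the half-transfer, and in Section \ref{subsec:kappa} we assemble the half-transfers along the cyclotomic tower.

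\subsection{The descent filtration}\label{subsec:descent}

If $N$ is a profinite $\Lambda$-module, we let $\pi_1(\Spec\,R)$ act on it through $\chi$ and write $H^s(R;N)$ for continuous \'etale cohomology. These groups are finite for finite $N$, commute with cofiltered limits in $N$, and vanish for $s>2$.

For a finite $p$-torsion spectrum $Z$, Thomason's theorem \cite[Theorem 4.1]{Thomason}, together with the rigidity theorems of Gabber and Suslin \cite{Gabber,Suslin}, gives a natural spectral sequence
\begin{equation}\label{eq:descent}
H^s(R;\KU^{-t}(Z))\Longrightarrow\bK^{s-t}(Z).
\end{equation}
It maps to the corresponding spectral sequence for each residue field of $R$. In particular $\bK$ has finite type. Limits of finite groups are exact, so by \eqref{eq:profinite} we have \eqref{eq:descent} for every spectrum $Z$.

\begin{notation}
We put $D(N)=H^2(R;N(1))$. The edge map of \eqref{eq:descent} is a natural homomorphism
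$$\varepsilon\colon D(\KU^0(Z))\to\bK^0(Z).$$
It is injective if $\KU^1(Z)=0$, since then no differential hits its source.
\end{notation}

\begin{lemma}\label{lem:local}
Suppose that $f\in\bK^0(Z)$ maps to zero in $(\Lone K(k))^0(Z)$ for every finite residue field $k$ of $R$. Then $f$ lies in the image of $\varepsilon$.
\end{lemma}

\begin{proof}
A cofiltered limit of non-empty finite sets is non-empty, so we may assume that $Z$ is finite and $p$-torsion. The map $H^0(R;\KU^0(Z))\to H^0(k;\KU^0(Z))$ is injective, so $f$ has filtration at least $1$. Put $N=\KU^{-1}(Z)$, and let $z$ be a cocycle representing the image of $f$ in $H^1(R;N)$. The spectral sequence of $k$ is concentrated in $s\leq1$, so $z$ becomes a coboundary over every $k$.

The cocycle and the action on $N$ factor through a finite quotient of $\pi_1(\Spec\,R)$. By Chebotarev's theorem each element $g$ of this quotient is a Frobenius element, and therefore $z(g)\in(g-1)N$. In particular $z$ vanishes on the kernel of the action, and is inflated from the image of the action. This image is cyclic, as closed subgroups of $\Z_p^\times$ are procyclic. Taking for $g$ a lift of a generator shows that $z$ is a coboundary. Thus $f$ has filtration $2$.
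\end{proof}

\begin{notation}
For $n\geq1$ let $E_n=E[x]/\Phi_{p^n}(x)$, where $\Phi_{p^n}$ is the cyclotomic polynomial. This is a product of CM fields. We write $\caO_n$ for its maximal order, so that $R_n=\caO_n[1/p]$ is finite \'etale over $R$. The set $\Sigma_n=\Hom(E_n,\C)$ consists of the pairs $(\tau,\xi)$ with $\tau\in\Sigma$ and $\xi$ a primitive $p^n$-th root of unity.

Let $B_n=\Sigma^\infty_+B(\Z/p^n)$. By Atiyah's completion theorem $\KU^1(B_n)=0$, and $\KU^0(B_n)$ is the free $\Z_p$-module on the characters $[\xi]$, for $\xi\in\mu_{p^n}(\C)$. We let $\Lambda_n$ be the $\Lambda$-module summand spanned by the primitive roots.
\end{notation}

As a sheaf, $\Lambda_n$ is the direct image of $\Z_p$ from $\Spec\,R_n$. Hence $D(\Lambda_n)=H^2(R_n;\Z_p(1))$, and the Kummer sequence gives an injection $c_1\colon\Pic(R_n)\otimes\Z_p\to D(\Lambda_n)$.

A projective $\caO_n$-module $P$ defines a local system of $\caO$-modules on $B(\Z/p^n)$ with monodromy $x$, and so a class $[P]\in\bK^0(B_n)$. Since $I\oplus J\cong\caO_n\oplus(I\otimes J)$ for invertible modules, we obtain a homomorphism
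$$\theta_n\colon\Pic(\caO_n)\otimes\Z_p\to\bK^0(B_n),\qquad I\mapsto[I]-[\caO_n].$$

\begin{lemma}\label{lem:c1}
We have $\theta_n(I)=\varepsilon(c_1(I[1/p]))$.
\end{lemma}

\begin{proof}
For \'etale $R$-algebras $U$, the construction $P\mapsto[P]$ is induced by a natural map from $\Lone K(U\otimes_RR_n)$ to the spectrum of maps $B_n\to\Lone K(U)$. On homotopy sheaves this is the inclusion $\Lambda_n(j)\subset\KU^{-2j}(B_n)$. So the claim follows from the corresponding fact for the descent spectral sequence of $R_n$: the class $[I]-1$ has filtration $2$ and is represented by $c_1(I)$. This holds because $B\mathbb{G}_m\to\Omega^\infty K$ induces the identification of the second $p$-complete homotopy sheaf of $K$ with $\Z_p(1)$. We fix the sign of that identification accordingly.
\end{proof}

\subsection{Tate's half-transfer}\label{subsec:tate}

Let $K$ be a CM field with Hilbert class field $H_K$, and put $\Sigma_K=\Hom(K,\C)$. We identify $\Gal(H_K/K)$ with $\Pic(\caO_K)$, sending a prime to its geometric Frobenius, and write this group additively. Choose for each $\varphi\in\Sigma_K$ an extension $s(\varphi)\colon H_K\to\C$ such that $s(\bar\varphi)=c\,s(\varphi)$. For $\sigma\in\Aut(\C)$ define $a(\sigma,\varphi)\in\Pic(\caO_K)$ by
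$$\sigma\circ s(\varphi)=s(\sigma\varphi)\circ a(\sigma,\varphi).$$

\begin{definition}
Let $W_K\subset\Z_p[\Sigma_K]$ consist of the functions $w$ for which $w(\varphi)+w(\bar\varphi)$ is constant. For $w\in W_K$ we set
$$\ff_w(\sigma)=\sum_\varphi w(\varphi)\,a(\sigma,\varphi)\in\Pic(\caO_K)\otimes\Z_p.$$
For a product of CM fields we make these definitions factor by factor, and we abbreviate $W_{E_n}$ to $W_n$.
\end{definition}

The module $W_K$ is spanned by the indicator functions $1_\Phi$ of the CM types. For any $w\in\Z_p[\Sigma_K]$ it contains the odd part $w^-=\frac12(w-cw)$. We use the following part of the main theorem of complex multiplication.

\begin{theorem}[{Tate; \cite[Theorem 1.1(a), Proposition 2.3]{Milne}}]\label{thm:tate}
Let $A$ be a complex abelian variety with complex multiplication by $\caO_K$, of type $\Phi$. Then $\sigma A$ has type $\sigma\Phi$, and the classes of $H_1(\sigma A)$ and $H_1(A)$ in $\Pic(\caO_K)\otimes\Z_p$ have difference $\ff_{1_\Phi}(\sigma)$. Moreover $\ff_{1_\Phi}(\sigma)+\ff_{1_{\bar\Phi}}(\sigma)=0$.
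\end{theorem}

The last assertion implies that $\ff_w=\ff_{w^-}$ for $w\in W_K$.

\begin{lemma}\label{lem:norm}
Let $j\colon K\to K'$ be a map between products of CM fields, and let $j_*\colon\Z_p[\Sigma_{K'}]\to\Z_p[\Sigma_K]$ be induced by $\varphi\mapsto\varphi j$. If $w\in\Z_p[\Sigma_{K'}]$ is odd, then $\Nm_j\,\ff_w(\sigma)=\ff_{j_*w}(\sigma)$, where $\Nm_j$ is the norm. In particular $\ff_w(\sigma)$ does not depend on $s$.
\end{lemma}

\begin{proof}
We may assume that $K$ and $K'$ are fields. Extend $j$ to $\tilde\jmath\colon H_K\to H_{K'}$. By class field theory $a'\circ\tilde\jmath=\tilde\jmath\circ\Nm_j(a')$ for $a'\in\Pic(\caO_{K'})$. Define $t(\varphi)$ by $s'(\varphi)\circ\tilde\jmath=s(\varphi j)\circ t(\varphi)$. Then $t(\bar\varphi)=t(\varphi)$, and computing $\sigma\circ s'(\varphi)\circ\tilde\jmath$ in two ways gives
$$\Nm_j\,a'(\sigma,\varphi)=a(\sigma,\varphi j)+t(\varphi)-t(\sigma\varphi).$$
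Since $K'$ is a CM field, $\sigma\bar\varphi=\overline{\sigma\varphi}$. So the last two terms are even functions of $\varphi$, and they disappear when we sum against $w$.
\end{proof}

\subsection{Construction of the reciprocity map}\label{subsec:kappa}

For $w\in\Z_p[\Sigma_n]$ let $y_w\colon B_n\to\bH$ be the map with components
$$(y_w)_\tau=\sum_\xi w(\tau,\xi)[\xi]\in\Lambda_n.$$
We have $\sigma\circ y_w=y_{\sigma w}$. The module $\KU^0(\bH)=\Lambda^\Sigma$ is free on the projections, so $w\mapsto y_w^*$ identifies $\Z_p[\Sigma_n]$ with $\Hom_\Lambda(\Lambda^\Sigma,\Lambda_n)$.

\begin{proposition}\label{prop:kappa}
For each $\sigma\in\Aut(\C)$ there is a unique homotopy class $\kappa(\sigma)\colon\bH\to\bK$ such that
$$\kappa(\sigma)\circ y_w=\theta_n(\ff_{w^-}(\sigma))$$
for all $n\geq1$ and $w\in\Z_p[\Sigma_n]$. It lies in the image of $\varepsilon$ and vanishes on $\bH^+$.
\end{proposition}

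\begin{proof}
An open subgroup of $\Z_p^\times$ has no non-zero invariants in $\Lambda$, and $\KU^1(\bH)=0$. So $\varepsilon\colon D(\Lambda^\Sigma)\to\bK^0(\bH)$ is bijective. By Lemma \ref{lem:c1} and the injectivity of $\varepsilon$ for $B_n$, we have to find a unique $k(\sigma)\in D(\Lambda^\Sigma)$ with
\begin{equation}\label{eq:k}
D(y_w^*)\,k(\sigma)=c_1(\ff_{w^-}(\sigma)).
\end{equation}

For $m\geq n$ and $v\in\Z_p^\times$, consider the map $\rho\colon\Lambda_m\to\Lambda_n$ with $\rho[\xi]=[\xi^{vp^{m-n}}]$. It is the trace map of the \'etale cover defined by $j\colon E_n\to E_m$, $x\mapsto x^{vp^{m-n}}$. Hence $D(\rho)\circ c_1=c_1\circ\Nm_j$ and $\rho\circ y_w^*=y_{j_*w}^*$. By Lemma \ref{lem:norm}, the right hand side of \eqref{eq:k} is compatible with all these maps $\rho$.

Fix primitive roots $\xi_n$ with $\xi_{n+1}^p=\xi_n$. They identify $\Lambda$ with $\lim\Lambda_n$, and $D(\Lambda)$ with $\lim D(\Lambda_n)$. Equation \eqref{eq:k} for the basis elements $(\tau,\xi_n)$ forces
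\begin{equation}\label{eq:ktau}
k(\sigma)_\tau=\Big(\tfrac12\,c_1\big(a(\sigma,(\tau,\xi_n))-a(\sigma,(\bar\tau,\bar\xi_n))\big)\Big)_{n}.
\end{equation}
The compatibility for $v=1$ shows that this is an element of the limit. The compatibility for $m=n$ then gives \eqref{eq:k} for all basis elements, and so for all $w$. Finally, uniqueness implies $\kappa(\sigma)\circ c=-\kappa(\sigma)$.
\end{proof}

\part{The Galois action}\label{part:2}

\section{The reciprocity theorem}\label{sec:main}

We now compute the action on $\bG$, and deduce the statements about families and about stable homology.

\subsection{The statement and the plan of the proof}

\begin{theorem}[Reciprocity]\label{thm:main}
The map $(b,h^-)\colon\bG\to\bK^+\oplus\bH^-$ is an equivalence. For every $\sigma\in\Aut(\C)$ we have equalities of homotopy classes
$$h\circ\sigma=\sigma\circ h,\qquad b\circ\sigma=b+\kappa(\sigma)\circ h.$$
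\end{theorem}

In Section \ref{subsec:cm} we produce maps $B_n\to\bG$ on which the two formulas hold by Tate's theorem. In Section \ref{subsec:detect} we prove the equivalence, and show that these maps detect both $\KU^0(\bG)$ and $D(\KU^0(\bG))$. In Section \ref{subsec:proof} we use torsion points to see that $b\circ\sigma-b$ comes from the latter group.

\subsection{CM classes}\label{subsec:cm}

\begin{lemma}\label{lem:cm}
For each $w\in W_n$ there is a map $x_w\colon B_n\to\GW^\wedge_p$ such that, for all $\sigma\in\Aut(\C)$,
$$h\circ\sigma\circ x_w=y_{\sigma w},\qquad(b\circ\sigma-b)\circ x_w=\theta_n(\ff_w(\sigma)).$$
\end{lemma}

\begin{proof}
By linearity we may assume that $w=1_\Phi$ for a CM type $\Phi$ of a factor $K$ of $E_n$. The abelian variety $A=\C^\Phi/\caO_K$ has a polarization compatible with $\caO_K$. By Lemma \ref{lem:zarhin}, applied to $K$, the variety $Z(A)$ has a compatible principal polarization. The element $x\in\caO_K$ satisfies $x\bar x=1$, so it acts on $Z(A)$ preserving the polarization and the $\caO$-action. This defines a map of stacks $B(\Z/p^n)\to\caA_\C$. We let $x_w$ be $\frac18$ times its composite with $u$.

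By Remark \ref{rmk:finite} and the equivariance of $u$, the map $\sigma\circ x_w$ arises in the same way from $\sigma Z(A)=(\sigma A)^4\times(\sigma A^\vee)^4$. Both $A$ and $A^\vee$ have type $\Phi$, since they are $\caO_K$-linearly isogenous. The two formulas now follow by applying Theorem \ref{thm:tate} to each of the eight factors.
\end{proof}

\subsection{Detection by CM classes}\label{subsec:detect}

\begin{proposition}\label{prop:split}
The map $h^-$ vanishes on the first summand of $\GW^\wedge_p$ in Proposition \ref{prop:karoubi}, and identifies the second with $\tau_{\geq0}\bH^-$. In particular $(b,h^-)\colon\bG\to\bK^+\oplus\bH^-$ is an equivalence.
\end{proposition}

\begin{proof}
Let $P$ be a projective $\caO$-module and $V$ the hyperbolic lattice on $P$. The subspace $P_\R\subset V_\R$ is Lagrangian. So for every complex structure $J$ making $\psi$ a Riemann form, the induced map $P\otimes_\Z\C\to(V_\R,J)$ is an isomorphism. Over $B\Aut(P)$ the bundle $\Lie_\tau$ is therefore $P\otimes_{\caO,\tau}\C$, and its complex conjugate is $\Lie_{\bar\tau}$. By Lemma \ref{lem:restriction}, the composite of the hyperbolic map with $h^-$ is zero.

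The group $\pi_{2i}\bH^-$ is spanned by the elements $\beta^i(e_\tau-(-1)^ie_{\bar\tau})$, where $\beta$ is the Bott class. Comparing with Proposition \ref{prop:karoubi}, we see that $\bL^\wedge_p$ and $\tau_{\geq0}\bH^-$ have free homotopy groups of the same ranks, concentrated in even degrees. So it suffices to show that $h^-$ is surjective on $\pi_{2i}(-;\Z/p^2)$ for $i\geq0$.

Let $\xi$ be a primitive $p^2$-th root of unity. The $i$-th power of the Bott element of a cyclic group is a class in $\pi_{2i}(B_2;\Z/p^2)$, which $[\xi]$ sends to a unit multiple of $\beta^i$; see \cite[Section 2.1]{FGV}. Its image under $[\bar\xi]=\psi^{-1}[\xi]$ differs by the sign $(-1)^i$. Take $w=e_{(\tau,\xi)}-e_{(\bar\tau,\bar\xi)}$. Then $h\circ x_w=y_w$ sends this class to a unit multiple of $\beta^i(e_\tau-(-1)^ie_{\bar\tau})$, as required.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $N=\KU^0(\bG)$.
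\begin{enumerate}
\item The $\Lambda$-module $N$ is a direct summand of $\Lambda^\Sigma\oplus\Lambda_r$ for some $r\geq1$.
\item Every $\Lambda$-linear map $N\to\Lambda_n$ is of the form $x_w^*$ with $w\in W_n$.
\item The maps $x_w^*$, for $n\geq1$ and $w\in W_n$, are jointly injective on $N$, and the maps $D(x_w^*)$ are jointly injective on $D(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:split}, $N$ is a summand of $\KU^0(\bH)\oplus\KU^0(\bK)$. By Lemma \ref{lem:DM} the second term is $\Z_p[\Z_p^\times/G]$ for an open subgroup $G$. We can write $G=G_0\times(1+p^r\Z_p)$ with $G_0$ of order prime to $p$. Hence $\Z_p[\Z_p^\times/G]$ is a summand of $\Lambda_r$, which proves (1).

For (2), let $v_\tau\in N$ be the composite of $b$ with the map $\bK\to\Lone K(\C)\simeq\KU$ induced by $\tau$. We have
\begin{equation}\label{eq:v}
v_{\sigma\tau}=\psi^{\chi(\sigma)}v_\tau,\qquad v_\tau=h_\tau+\psi^{-1}h_{\bar\tau}.
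\end{equation}
The first relation follows from Section \ref{subsec:conv}. The second follows from the Hodge decomposition $H_1(A)\otimes\C=\Lie(A)\oplus\overline{\Lie(A)}$ and Lemma \ref{lem:restriction}. By Proposition \ref{prop:split} and Lemma \ref{lem:DM}, the module $N$ is generated by the $h_\tau$ and the $v_\tau$, and hence by the $h_\tau$ alone.

Given $g\colon N\to\Lambda_n$, write $g(h_\tau)=\sum_\xi w(\tau,\xi)[\xi]$. The relations \eqref{eq:v} show that $w(\varphi)+w(\bar\varphi)$ is an $\Aut(\C)$-invariant function on $\Sigma_n$. The orbits of $\Aut(\C)$ correspond to the factors of $E_n$, so $w\in W_n$. Since $h\circ x_w=y_w$, the maps $g$ and $x_w^*$ agree on the generators $h_\tau$.

For (3), note that $\Lambda=\lim\Lambda_n$ and $D(\Lambda)=\lim D(\Lambda_n)$. So by (1), the $\Lambda$-linear maps from $N$ to the modules $\Lambda_n$ are jointly injective, both on $N$ and after applying $D$. We conclude by (2), as $\Lambda_n$ is a summand of $\KU^0(B_n)$.
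\end{proof}

\subsection{Proof of the reciprocity theorem}\label{subsec:proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The equivalence is Proposition \ref{prop:split}. By Lemma \ref{lem:cm} we have
$$h\circ\sigma\circ x_w=y_{\sigma w}=\sigma\circ h\circ x_w$$
for all $n$ and $w\in W_n$. The components of $h\circ\sigma-\sigma\circ h$ are elements of $N$, so they vanish by Proposition \ref{prop:detect}(3).

Let $k$ be a finite residue field of $R$, of characteristic $\ell$, and let $r_k\colon\bK\to\Lone K(k)$ be the reduction. The class $r_k\circ b\circ u$ is the class of the finite local system $H_1(A)\otimes_\caO k=A[\ell]\otimes_\caO k$ on $\caA_\C$, where $A$ is the universal abelian scheme. This local system is defined over $\Q$. By Remark \ref{rmk:finite} we get $r_k\circ(b\circ\sigma-b)\circ u=0$, and by Lemma \ref{lem:restriction} we get $r_k\circ(b\circ\sigma-b)=0$.

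Lemma \ref{lem:local} now shows that $b\circ\sigma-b$ lies in the image of $\varepsilon$. So does $\kappa(\sigma)\circ h$, by Proposition \ref{prop:kappa}. Choose $\delta\in D(N)$ with
$$\varepsilon(\delta)=b\circ\sigma-b-\kappa(\sigma)\circ h.$$
For $w\in W_n$, Lemma \ref{lem:cm} and Proposition \ref{prop:kappa} give
$$\varepsilon(D(x_w^*)\delta)=\varepsilon(\delta)\circ x_w=\theta_n(\ff_w(\sigma))-\theta_n(\ff_{w^-}(\sigma))=0.$$
Since $\varepsilon$ is injective for $B_n$, we find $D(x_w^*)\delta=0$. Therefore $\delta=0$ by Proposition \ref{prop:detect}(3).
\end{proof}

Note that $\kappa(\sigma)$ factors through $\bK^+$, because $b$ does and $h^-$ has a section.

\subsection{Families and stable homology}

\begin{theorem}\label{thm:families}
Let $S$ be a Deligne--Mumford stack of finite type over $\C$, and let $A\to S$ be an abelian scheme with $\caO$-action and a compatible polarization. For every $\sigma\in\Aut(\C)$ we have
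$$\sigma^*[H_1(\sigma A)]-[H_1(A)]=\kappa(\sigma)[\Lie(A)]\quad\text{in }\bK^0(S).$$
\end{theorem}

\begin{proof}
Denote the left hand side by $\Delta(A)$. Suppose first that the polarization is principal, and let $f\colon S\to\caA_\C$ classify $A$. Then $\sigma f$ classifies $\sigma A$, and by naturality $\sigma^*[H_1(\sigma A)]=b\circ\sigma\circ u\circ f$. So the formula follows from Theorem \ref{thm:main}.

In general, the polarization $\lambda$ gives an exact sequence of local systems of $\caO$-modules
$$0\to H_1(A)\to H_1(A^\vee)\to\ker\lambda\to0.$$
By the additivity theorem, $[H_1(A^\vee)]-[H_1(A)]$ is the class of the finite local system $\ker\lambda$, and likewise for $\sigma A$. Hence $\Delta(A^\vee)=\Delta(A)$ by Remark \ref{rmk:finite}, and $\Delta(Z(A))=8\Delta(A)$. We also have $[\Lie(Z(A))]=8[\Lie(A)]$. As $p$ is odd, we conclude by Lemma \ref{lem:zarhin} and the first case.
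\end{proof}

Let $X=\tau_{\geq1}\GW^\wedge_p$. By the group completion theorem, $H_*(\Omega^\infty X;\Z/p^m)$ is the stable homology of the groups $\Aut(V,\psi)$, that is, of the components of $\caA(\C)$. The maps from the homology of these components are compatible with Galois conjugation, since $u$ is equivariant. By Proposition \ref{prop:split} we have $X\simeq X_1\oplus X_2$, where $X_1=\tau_{\geq1}(K(\caO)^\wedge_p)^+$ and $X_2=\tau_{\geq2}\bH^-$.

\begin{corollary}\label{cor:homology}
The map $\kappa(\sigma)$ induces a map $X_2\to X_1$, and up to homotopy $\sigma$ acts on $X$, and on $\Omega^\infty X$, by
$$(x_1,x_2)\mapsto(x_1+\kappa(\sigma)x_2,\ \sigma x_2).$$
In particular it acts on the stable homology $H_*(\Omega^\infty X_1;\Z/p)\otimes H_*(\Omega^\infty X_2;\Z/p)$ by
$$\alpha\otimes\gamma\mapsto\sum\alpha\cdot\kappa(\sigma)_*(\gamma')\otimes\sigma_*(\gamma''),$$
where $\sum\gamma'\otimes\gamma''$ is the coproduct of $\gamma$ and the dot is the Pontryagin product.
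\end{corollary}

\begin{proof}
By the Quillen--Lichtenbaum conjecture, proved by Voevodsky and Rost, $K(\caO)^\wedge_p\to\bK$ is bijective on $\pi_n$ for $n\geq2$; see \cite[VI.8.2]{Weibel}. It is injective on $\pi_1$. So $\kappa(\sigma)$ induces a map $X_2\to X_1$, and the fiber of $X\to\bG$ has no homotopy in positive degrees. Therefore $[X,X]\to[X,\bG]$ is injective, and the claim follows from Theorem \ref{thm:main}.
\end{proof}

\section{A universal property of hermitian $K$-theory}\label{sec:universal}

In this section we translate the reciprocity theorem into Iwasawa theory. We first find the field cut out by the action, and then characterize the extensions that appear in the homotopy groups.

\subsection{The field cut out by the action}

Fix $\tau_0\in\Sigma$ and regard $E$ as a subfield of $\C$. Put $E_\infty=E(\mu_{p^\infty})$ and $G=\Gal(E_\infty/E)\subset\Z_p^\times$. Let $H_\infty$ be the maximal abelian pro-$p$ extension of $E_\infty$ that is unramified everywhere and split above $p$. Then
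$$\mathcal{X}=\Gal(H_\infty/E_\infty)=\lim_n\Pic(\caO_{E(\mu_{p^n})}[1/p])\otimes\Z_p.$$
Conjugation by $c$ splits this group as $\mathcal{X}^+\oplus\mathcal{X}^-$, and we let $H_\infty^-$ be the fixed field of $\mathcal{X}^+$.

The embedding $\varphi_n=(\tau_0,\xi_n)$ identifies $E(\mu_{p^n})$ with a factor of $E_n$. So $c_1$ embeds $\mathcal{X}$ in $D(\Lambda)$. If $\sigma$ fixes $E_\infty$, then $a(\sigma,\varphi_n)$ is the restriction of $\sigma$ to the Hilbert class field, and $a(\sigma,\bar\varphi_n)$ is the restriction of $c\sigma c$. Thus \eqref{eq:ktau} becomes
\begin{equation}\label{eq:minus}
k(\sigma)_{\tau_0}=\sigma^-\in\mathcal{X}^-\subset D(\Lambda),
\end{equation}
where $\sigma^-$ is the minus component of the image of $\sigma$ in $\mathcal{X}$.

\begin{corollary}\label{cor:kernel}
An element $\sigma\in\Aut(\C)$ acts on $\bG$ by a map homotopic to the identity if and only if it fixes the Galois closure of $H_\infty^-$ over $\Q$.
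\end{corollary}

\begin{proof}
Since $\sigma\circ y_w=y_{\sigma w}$ for odd $w$, the action on $\bH^-$ is trivial if and only if $\sigma$ fixes every $\Sigma_n$ pointwise. This means that $\sigma$ fixes $E_\infty$ for every choice of $\tau_0$. In that case $\kappa(\sigma)=0$ if and only if all components of $k(\sigma)$ vanish. By \eqref{eq:minus}, this holds if and only if $\sigma$ fixes $H_\infty^-$ for every choice of $\tau_0$.
\end{proof}

\subsection{Homotopy groups}

Let $i\geq1$. By Theorem \ref{thm:main} the action on $\pi_{2i-1}\GW^\wedge_p$ is trivial, and there is an extension
\begin{equation}\label{eq:ext}
0\to M_i\to\pi_{2i}\GW^\wedge_p\to T_i\to0,
\end{equation}
where $M_i=(K_{2i}(\caO)\otimes\Z_p)^+$ has trivial action and $T_i=(\Z_p[\Sigma]\otimes\Z_p(i))^{c=-1}$. By \eqref{eq:ktau} the action factors through a continuous action of $\Gal(\Qbar/\Q)$. As a Galois module, $T_i$ is generated by $t_0=\frac12(1-c)(\beta^ie_{\tau_0})$.

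\begin{definition}\label{def:admissible}
Let $0\to M\to Y\to T_i\to0$ be an extension of continuous $\Gal(\Qbar/\Q)$-modules that are finitely generated over $\Z_p$. We call it \emph{admissible} if the action on $M$ is trivial and $\Gal(\Qbar/H_\infty)$ fixes the lifts of $t_0$. A morphism of admissible extensions is an equivariant map over $T_i$.
\end{definition}

The \emph{wild kernel} $\WK_{2i}$ is the kernel of the map
$$K_{2i}(\caO)\otimes\Z_p=H^2(R;\Z_p(i+1))\to\bigoplus_{v\mid p}H^2(E_v;\Z_p(i+1)).$$
Restriction along $\beta^i\colon S^{2i}\to\KU$ is a surjection $\Lambda\to\Z_p(i)$. Let $s_i$ be the induced map
$$\mathcal{X}\subset D(\Lambda)\to D(\Z_p(i))=H^2(R;\Z_p(i+1)),$$
which is a twist followed by corestriction. By a result of Schneider \cite[Section 6]{Schneider}, it induces an isomorphism $\mathcal{X}(i)_G\cong\WK_{2i}$.

The duality acts on $H^2(R;\Z_p(i+1))$ by $(-1)^{i+1}$ times the conjugation of $E$. Indeed, linear duality acts on the homotopy sheaf $\Z_p(j)$ by $(-1)^j$, and tensoring with $\fd^{-1}$ acts trivially on it. Conjugation acts on $\mathcal{X}^\pm(i)_G$ by $\pm(-1)^i$. Hence $s_i$ restricts to an isomorphism
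\begin{equation}\label{eq:schneider}
\mathcal{X}^-(i)_G\cong\WK_{2i}^+.
\end{equation}

\begin{theorem}[Universal property]\label{thm:universal}
Let $Y_i\subset\pi_{2i}\GW^\wedge_p$ be the Galois submodule generated by the $(-1)$-eigenspace of $c$. Then $Y_i\cap M_i=\WK_{2i}^+$, and
$$0\to\WK_{2i}^+\to Y_i\to T_i\to0$$
is the initial admissible extension. In particular \eqref{eq:ext} splits if and only if $\WK_{2i}^+=0$.
\end{theorem}

\begin{proof}
Let $Y$ be an admissible extension. The eigenspaces of $c$ split it as a $\Z_p$-module into $M\oplus T_i$, and we regard $t_0$ as an element of the second summand. The formula $z_Y(\sigma)=\sigma t_0-t_0$ defines a continuous homomorphism $\mathcal{X}\to M$. A direct computation gives $z_Y(c\sigma c)=-z_Y(\sigma)$, and $z_Y(g\sigma g^{-1})=\chi(g)^{-i}z_Y(\sigma)$ for $g\in\Gal(\Qbar/E)$. So $z_Y$ factors through $\mathcal{X}^-(i)_G$.

This homomorphism determines the whole action. Let $g\in\Gal(\Qbar/\Q)$. Since $E_\infty$ is a union of CM fields, $g^{-1}cgc$ fixes $E_\infty$. Applying $g$ to the equation $g^{-1}cgc\,t_0=t_0+z_Y(g^{-1}cgc)$, we find that the component of $gt_0$ in $M$ is
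\begin{equation}\label{eq:component}
\tfrac12(1+c)\,gt_0=-\tfrac12\,z_Y(g^{-1}cgc).
\end{equation}
The module $Y$ is spanned by $M$ and the elements $gt_0$. A morphism $Y\to Y'$ commutes with $c$, so it has the form $f\oplus\mathrm{id}$. By \eqref{eq:component}, such a map is equivariant if and only if $f\circ z_Y=z_{Y'}$. The same equation shows that the submodule generated by $T_i$ is $\mathrm{im}(z_Y)\oplus T_i$.

Now consider \eqref{eq:ext}. We have $\kappa(c)=0$, because $a(c,\varphi)=0$ by the choice of $s$. So the splitting by $c$ is the one given by $(b,h^-)$. For $\sigma$ fixing $E_\infty$, Theorem \ref{thm:main} and \eqref{eq:minus} give
$$\sigma t_0-t_0=\kappa(\sigma)_*(\beta^ie_{\tau_0})=s_i(\sigma^-).$$
Hence \eqref{eq:ext} is admissible. By \eqref{eq:schneider} we get $Y_i\cap M_i=\WK_{2i}^+$, and $z_{Y_i}\colon\mathcal{X}^-(i)_G\to\WK_{2i}^+$ is an isomorphism. So for every admissible $Y$ there is exactly one $f$ with $f\circ z_{Y_i}=z_Y$.
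\end{proof}

\begin{example}\label{ex:gauss}
Let $E=\Q(\sqrt{-1})$, with quadratic character $\chi_4$, and let $i$ be even. Then $T_i=\Z_p(i)\otimes\chi_4$, and by the main conjecture \cite{MW} the order of $M_i$ is the $p$-part of $L(-i,\chi_4)$.

We have $L(-6,\chi_4)=-61/2$. For $p=61$ the local groups $H^2(E_v;\Z_p(7))$ vanish, so $M_6$ is wild. Thus $\pi_{12}\GW^\wedge_{61}$ is a non-split extension of $\Z_{61}(6)\otimes\chi_4$ by $\Z/61$.

We also have $L(-4,\chi_4)=5/2$. For $p=5$ there are two local groups $H^2(E_v;\Z_5(5))\cong\Z/5$. By Poitou--Tate duality, the global group maps onto the part of their sum on which conjugation acts by $-1$. So $M_4\cong\Z/5$ meets the wild kernel trivially, and the extension $\pi_8\GW^\wedge_5$ splits.
\end{example}

\appendix

\section{Two facts from $K(1)$-local homotopy theory}\label{app}

We prove here two statements used above. The first is a consequence of a theorem of Bousfield and Kuhn. The second is due to Dwyer--Mitchell, and we include an argument because we need to know a generator.

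\begin{lemma}\label{lem:restriction}
Let $\caC$ be a symmetric monoidal groupoid, with group completion spectrum $K(\caC)$, and let $W$ be $K(1)$-local and of finite type. Then the restriction $W^0(K(\caC))\to W^0(|\caC|)$ is injective.
\end{lemma}

\begin{proof}
The counit $\Sigma^\infty\Omega^\infty K(\caC)\to K(\caC)$ has a section after $K(1)$-localization \cite{Bousfield,Kuhn}. So a map $f\colon K(\caC)\to W$ is zero as soon as $\Omega^\infty f$ is null. By the group completion theorem, $\Sigma^\infty_+\Omega^\infty K(\caC)$ is a filtered colimit of copies of $\Sigma^\infty_+|\caC|$, which map to it by translates $P\mapsto[P]-[Q]$ of the canonical map. If $f$ vanishes on $|\caC|$, then by additivity it vanishes on each translate. We conclude because $W^0$ takes filtered colimits to limits.
\end{proof}

\begin{lemma}[{\cite{DM}}]\label{lem:DM}
Let $G=\Gal(E(\mu_{p^\infty})/E)\subset\Z_p^\times$ and $\tau\in\Sigma$. The $\Lambda$-module $\KU^0(\bK)$ is isomorphic to $\Z_p[\Z_p^\times/G]$, and is generated by the map $\bK\to\Lone K(\C)\simeq\KU$ induced by $\tau$.
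\end{lemma}

\begin{proof}
By the universal coefficient theorem, $\KU^0(\bK)$ is the Pontryagin dual of $\pi_0(\KU\otimes\bK;\Q_p/\Z_p)$. For a commutative ring $U$ there is a natural $p$-adic equivalence between $\KU\otimes K(U)$ and $\Lone K(U\otimes\Z[\mu_{p^\infty}])$; see \cite{BCM}. Put $R_\infty=\mathrm{colim}\,R_n$. By Thomason's theorem our group is an extension of $H^0(R_\infty;\Q_p/\Z_p)$ by $H^2(R_\infty;\mu_{p^\infty})$.

The latter group vanishes. Indeed $\Pic(R_\infty)$ is torsion, and the Brauer group of $R_\infty$ has no $p$-torsion, because the local degrees above $p$ are divisible by every power of $p$. Hence $\KU^0(\bK)$ is free over $\Z_p$, of rank equal to the number $[\Z_p^\times:G]$ of components of $\Spec\,R_\infty$.

Each of these components has a complex point above $\tau$. So $\tau$ induces an injection on $\pi_0(\KU\otimes K(-);\Q_p/\Z_p)$, and dually a surjection $\Lambda\to\KU^0(\bK)$. The class of $\tau$ is fixed by $G$, so this surjection factors through $\Z_p[\Z_p^\times/G]$. Comparing ranks finishes the proof.
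\end{proof}

\end{document}
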